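# Boundary interconnection and robust mixing: a short proof of the Li–Shi–Xia theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Shi and Xia proved that a partially hyperbolic diffeomorphism of a thickened nilmanifold with interval centre leaves is $C^k$-robustly transitive ($k\ge2$) if and only if it is boundary interconnected. We give a short proof based on three elementary lemmas. It yields topological mixing, which was recently stated to be unknown. We also reprove their characterization of robustly intermingled basins.

## 1. Introduction

Let $N$ be a closed connected nilmanifold, $M=N\times[0,1]$ and $M_i=N\times\{i\}$. Let $\mathrm{Diff}^k_\partial(M)$ be the space of $C^k$ diffeomorphisms that preserve each $M_i$. Following [LSX], let $\mathrm{PHI}^k(M)$ consist of those that are partially hyperbolic, with splitting $E^s\oplus E^c\oplus E^u$, and dynamically coherent, and whose centre leaves are arcs meeting $M_0$ and $M_1$ transversally, exactly at their endpoints.

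Write $\lambda^c$ for the centre Lyapunov exponent. A map $F\in \mathrm{PHI}^k(M)$ is *boundary interconnected* if there are periodic points $p_i,q_i\in M_i$ with
$$
\begin{aligned}
&\lambda^c(p_0)<0<\lambda^c(p_1), &\quad& W^s(p_0)\cap W^u(p_1)\ne\varnothing,\\
&\lambda^c(q_1)<0<\lambda^c(q_0), && W^s(q_1)\cap W^u(q_0)\ne\varnothing .
\end{aligned}
$$
It is *transitive* if, for all nonempty open sets $U,V$, we have $F^nU\cap V\neq\varnothing$ for some $n\ge0$. It is *mixing* if this holds for all large $n$.

**Theorem 1.** *For $F\in\mathrm{PHI}^k(M)$, $k\ge2$, the following are equivalent.*

- (a) *$F$ is boundary interconnected.*
- (b) *Every map in some neighbourhood of $F$ in $\mathrm{Diff}^k_\partial(M)$ is transitive.*
- (c) *Every $C^2$ map in some neighbourhood of $F$ in $\mathrm{Diff}^1_\partial(M)$ is mixing.*

### Previous results

The model examples are Kan's [K]. Gan and Shi [GS] proved robust mixing for Kan's non-invertible annulus map, and Xia [X] proved transitivity for a class of Kan-type diffeomorphisms.

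The equivalence (a)⇔(b) is the main theorem (Theorem A) of Li, Shi and Xia [LSX]. They also prove (c) with "transitive" in place of "mixing". To our knowledge theirs is the only proof. It starts from the density theorem for periodic Birkhoff sums of [GSX], constructs a sequence of periodic orbits with asymptotically rationally independent sums, and controls these orbits with Pliss' lemma. It then combines a quantitative intersection theorem for interval maps, the $C^1$ regularity of strong holonomies, and a "central twist" estimate.

Li and Xia [LX] extend that method to analytic skew products with parabolic periodic points, a case we do not treat. They report a gap in a claimed proof of mixing for Kan-type skew products, and state that mixing is still unknown under the hypotheses of [LSX].

### What is new

The proof of (a)⇒(b) below uses none of the tools just listed, and it gives the stronger conclusion (c).

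As in [X, LSX], we look for an orbit that spends $k$ steps approaching $p_0$, follows a heteroclinic orbit in $M_0$ through a point $w$, and spends $l$ steps leaving $q_0$. When $p_0,q_0$ are fixed, the logarithm of the orbit's height above $M_0$ changes by
$$
k\lambda^c(p_0)+l\lambda^c(q_0)+\Delta(w),
$$
up to terms coming from the two ends. The earlier proofs fix $w$ and vary $k,l$. This requires arithmetic information about the exponents and does not prescribe the total time $k+l$. We vary $w$ instead. The numbers $\Delta(w)$ are always dense in $\mathbb R$, so no arithmetic is needed and $k+l$ can be prescribed.

The density is proved by the classical minimal-set argument for circle extensions (compare [F], and [P] for Anosov flows). It ends with a lifting argument familiar from abelian extensions of Anosov maps (compare [NP, GSX]). The converse, in Section 4, streamlines the perturbation argument of [LSX]. Section 5 reproves their application to intermingled basins and is not needed for Theorem 1.

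## 2. Preliminaries

### Classical facts

Theorem 1 uses only the following standard results.

**(F1)** An Anosov diffeomorphism $f$ of a nilmanifold $N$ is topologically conjugate to a hyperbolic automorphism [M]. Hence it is mixing, all its stable and unstable leaves are dense, and $1$ is not an eigenvalue of $f^*$ on $H^1(N;\mathbb R)$. By the last property, if $u$ is a continuous map from $N$ to a circle and $u\circ f$ is homotopic to $u$, then $u$ lifts to a continuous real function.

**(F2)** Such an $f$ has specification [B]. In particular, for each $\eta>0$ there is $m$ such that every orbit segment of length $n$ is $\eta$-shadowed by a fixed point of $f^{n+m}$.

**(F3)** We use the basic theory of invariant manifolds [HPS].

- $\mathrm{PHI}^1(M)$ is open in $\mathrm{Diff}^1_\partial(M)$. (The centre foliation fibres over an expansive map, so it is plaque expansive and persists.)
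- Compact pieces of leaves of the strong foliations $\mathcal F^s,\mathcal F^u$ vary continuously in the $C^1$ topology. On $M_i$ these are the stable and unstable foliations of the Anosov diffeomorphism $F|M_i$.
- If $p\in\partial M$ is periodic and $\lambda^c(p)<0$, then $W^s(p)$ is an immersed manifold tangent to $E^s\oplus E^c$ and is a union of strong stable leaves. Its compact pieces vary $C^1$-continuously with $F$, and it meets $\mathcal F^u(z)$ for all $z\in M$ near $p$. The symmetric statements hold for $W^u(p)$ if $\lambda^c(p)>0$.

We write $\mathcal F^{s}_R(z)$ and $\mathcal F^{u}_R(z)$ for the leafwise open balls of radius $R$.

### Logarithmic height

Let $F\in\mathrm{PHI}^2(M)$. Identify $M_0$ with $N$ and put $f=F|N$. Fix $\theta<1$ bounding the contraction of $f$ along $\mathcal F^s$ and of $f^{-1}$ along $\mathcal F^u$.

The centre leaves are compact arcs transverse to the boundary, so the centre foliation is topologically a product. The projection $\pi:M\to N$ along it is continuous, and $\pi F=f\pi$.

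Let $h:M\to[0,1]$ be the second coordinate. The formula
$$
\frac{h(F(x,s))}{s}=\int_0^1\partial_2(h\circ F)(x,vs)\,dv
$$
shows that $(h\circ F)/h$ extends to a positive $C^1$ function on $M$. Its logarithm $\Phi$ is therefore Lipschitz, and
$$
\log h(F^nz)=\log h(z)+\sum_{j=0}^{n-1}\Phi(F^jz)\qquad(z\notin M_0).\tag{1}
$$
Along $M_0$ we have $dh\circ DF=e^\Phi dh$ and $dh|E^c\ne0$. So the centre exponent of a periodic orbit in $M_0$ is the average of $\Phi$ on it.

In some collar $\{h\le e^{T}\}$, the value of $|dh|$ on unit vectors of $E^c$ is bounded away from zero. Following the centre leaf downwards from a point $z$ of the collar, we reach $\pi z$ after length $O(h(z))$. Thus each centre leaf meets the collar in one arc, parametrized by $h$.

For $x\in N$ and $t\le T$, let $\langle x,t\rangle$ be the point of height $e^t$ on the centre leaf of $x$. These are continuous coordinates, and for some constant $L$,
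$$
d(\langle x,t\rangle,x)\le Le^t,\qquad
|\Phi\langle x,t\rangle-\Phi\langle x,t'\rangle|\le L\,|e^t-e^{t'}|.\tag{2}
$$

## 3. Boundary interconnection implies mixing

Let $F\in\mathrm{PHI}^2(M)$ be boundary interconnected. If $F^m$ is mixing then so is $F$: consider the pairs $(F^iU,V)$ for $0\le i<m$. We may therefore assume that the four periodic points are fixed. Put
$$
p=p_0,\qquad q=q_0,\qquad a=\Phi(p)<0<b=\Phi(q).
$$

**Lemma 2.** *$W^s(p)$ and $W^u(q)$ are dense in $M$.*

*Proof.* Call a set *downward closed* if, with each point $z$, it contains the centre arc from $\pi z$ to $z$. The set $W^s(p)$ is downward closed: the $n$th image of this arc joins $\pi F^nz$ to $F^nz$, and its length tends to zero if $F^nz\to p$. Since the centre foliation is a product, $X=\overline{W^s(p)}$ is also downward closed.

The closed invariant set $X$ meets $W^u(p_1)$, so it contains $p_1$. It is a union of strong stable leaves, so it contains $\overline{\mathcal F^s(p_1)}=M_1$. Hence $X=M$. For $W^u(q)$, apply the same argument to $F^{-1}$. ∎

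For $x\in N$, $y\in\mathcal F^u(x)$ and $w\in\mathcal F^s(q)$, define
$$
\sigma(x,y)=\sum_{j\ge1}\big(\Phi(f^{-j}y)-\Phi(f^{-j}x)\big),\qquad
\tau(w)=\sum_{j\ge0}\big(\Phi(f^jw)-b\big).
$$
The $j$th terms are bounded by $\mathrm{Lip}(\Phi)\,\theta^j$ times the leaf distance from $x$ to $y$, respectively from $q$ to $w$. For $w\in\mathcal F^u(p)\cap\mathcal F^s(q)$, put
$$
\Delta(w)=\sigma(p,w)+\tau(w).
$$

**Lemma 3.** *The values of $\Delta$ are dense in $\mathbb R$.*

*Proof.* Since $\Delta(fw)=\Delta(w)+b-a$, it suffices to prove density in the circle $\mathbb T=\mathbb R/(b-a)\mathbb Z$. Partition $N\times\mathbb T$ into the *leaves*
$$
\mathcal L(x,t)=\{(y,\,t+\sigma(x,y)):y\in\mathcal F^u(x)\}.
$$
The closure of a leaf is a union of leaves, by continuity of $\mathcal F^u$ and dominated convergence. The leaves are permuted by the rotations of $\mathbb T$. Since $\sigma(fx,fy)=\sigma(x,y)+\Phi(y)-\Phi(x)$, they are also permuted by
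$$
\hat f(x,t)=(fx,\;t+\Phi(x)-a).
$$

By Zorn's lemma there is a minimal nonempty compact union of leaves, $K$. It projects onto $N$, because unstable leaves are dense. After a rotation we may assume $(p,0)\in K$.

Two minimal sets that meet are equal. Thus $\hat fK=K$, since $\hat f$ fixes $(p,0)$. For the same reason, each fibre $K_x=\{t:(x,t)\in K\}$ is a coset of the closed subgroup
$$
H=\{s\in\mathbb T:K+s=K\}.
$$

Suppose $H\ne\mathbb T$. Then $H$ is finite, and $u(x)=K_x$ defines a map from $N$ to the circle $\mathbb T/H$. It is continuous because its graph is compact. Invariance of $K$ gives
$$
u\circ f=u+\Phi-a\qquad\text{in }\mathbb T/H.
$$
As $\Phi$ is real-valued, $u\circ f$ is homotopic to $u$. By (F1), $u$ lifts to $\tilde u:N\to\mathbb R$. The continuous function $\tilde u\circ f-\tilde u-\Phi+a$ takes values in a discrete set, so it is constant. But it equals $0$ at $p$ and $a-b\neq0$ at $q$, a contradiction.

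Hence $K=N\times\mathbb T$, and by minimality $\mathcal L(p,0)$ is dense. Given $t\in\mathbb T$, choose $v_n\in\mathcal F^u(p)$ with $v_n\to q$ and $\sigma(p,v_n)\to t$ in $\mathbb T$. Let $w_n$ be the intersection of the local unstable leaf of $v_n$ with the local stable leaf of $q$. Its leaf distances to $v_n$ and to $q$ tend to zero, so
$$
\Delta(w_n)=\sigma(p,v_n)+\sigma(v_n,w_n)+\tau(w_n)\longrightarrow t\quad\text{in }\mathbb T.\qquad∎
$$

The last lemma describes an open set after a long passage near $p$.

**Lemma 4.** *Let $U$ be an open set meeting $W^s(p)\setminus M_0$. There are $x\in\mathcal F^s(p)$ and a nonempty bounded open interval $A$ with the following property. Suppose that $R>0$, $k_n\to\infty$, and*
$$
w_n\in\mathcal F^u_R(f^{k_n}x),\qquad w_n\to w\in\mathcal F^u(p).
$$
*Then, for all large $n$,*
$$
\langle w_n,s\rangle\in F^{k_n}U\qquad\text{for every } s\in k_na+\sigma(p,w)+A .
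$$

*Proof.* Choose $r>0$ and $t_*\le T$ such that $Le^{t_*}<1$ and
$$
\Phi\langle y,s\rangle\le a/2\qquad\text{whenever } d(y,p)\le2r,\ s\le t_* .\tag{3}
$$
If $(x,A)$ works for $F^mU$, then $(f^{-m}x,A-ma)$ works for $U$. So we may replace $U$ by a forward iterate and assume that it contains a centre arc with endpoints $z=\langle x,t\rangle$ and $z'=\langle x,t'\rangle$, where $x\in\mathcal F^s_r(p)$ and $t<t'<t_*$.

*Choice of $A$.* Let $t_j$ and $t_j'$ be the logarithmic heights of $F^jz$ and $F^jz'$. By (1), (3) and induction, both are at most $t_*+ja/2$. So both orbits tend to $p$ exponentially fast, and the limit
$$
\alpha=\lim_{j\to\infty}(t_j-ja)=t+\sum_{j\ge0}\big(\Phi(F^jz)-a\big)
$$
exists, as does the corresponding limit $\alpha'$ for $z'$. By (1) and (2),
$$
t'_{j+1}-t_{j+1}\ge\big(1-Le^{t_*+ja/2}\big)(t'_j-t_j).
$$
The infinite product of these factors is positive, so $\alpha<\alpha'$. Let $A$ be a nonempty open interval whose closure lies in $(\alpha,\alpha')$.

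*The passage.* Write $k=k_n$, $x_n=f^{-k}w_n$ and $z_n=\langle x_n,t\rangle$. For $0\le j\le k$,
$$
d(f^jx_n,f^jx)\le R\theta^{k-j},\qquad d(f^jx,p)\le r\theta^j.\tag{4}
$$
In particular $x_n\to x$ and $z_n\to z$. Fix $m$ with $R\theta^m\le r$. By (3), (4) and induction, $h(F^jz_n)\le e^{t_*+ja/2}$ for $j\le k-m$. The last $m$ steps change the height by a bounded factor. Hence $F^kz_n\to w$, and by (2) and (4),
$$
d(F^jz_n,p)\le C\kappa^{\min(j,\,k-j)}\qquad(0\le j\le k),\tag{5}
$$
where $\kappa=\max(\theta,e^{a/2})<1$ and $C$ is independent of $n$.

Split the sum in (1) in the middle:
$$
\log h(F^kz_n)-ka
=t+\sum_{0\le j<k/2}\big(\Phi(F^jz_n)-a\big)+\sum_{1\le j\le k/2}\big(\Phi(F^{k-j}z_n)-a\big).
$$
For fixed $j$ we have $F^jz_n\to F^jz$ and $F^{k-j}z_n\to f^{-j}w$. By (5), the $j$th term of each sum is $O(\kappa^j)$, uniformly in $n$. By dominated convergence, the right side tends to $\alpha+\sigma(p,w)$. For $z_n'=\langle x_n,t'\rangle$ the limit is likewise $\alpha'+\sigma(p,w)$.

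For large $n$ the centre arc from $z_n$ to $z'_n$ lies in $U$. Its image under $F^k$ is an arc in the centre leaf of $w_n$, whose endpoints have logarithmic heights
$$
ka+\sigma(p,w)+\alpha+o(1)\qquad\text{and}\qquad ka+\sigma(p,w)+\alpha'+o(1).
$$
This arc contains the required points. ∎

**Proposition 5.** *$F$ is mixing.*

*Proof.* Let $U,V$ be nonempty open sets. By Lemma 2, we can apply Lemma 4 to $(F,p,U)$, obtaining $x$ and $A$, and to $(F^{-1},q,V)$, obtaining $y\in\mathcal F^u(q)$ and $B$. For $F^{-1}$ the function $\Phi$ becomes $-\Phi\circ F^{-1}$, so $a$ becomes $-b$ and $\sigma(p,w)$ becomes $-\tau(w)$.

Suppose $F^nU\cap V=\varnothing$ for infinitely many $n>0$. For these $n$ put
$$
k_n=\Big\lfloor\frac{nb}{b-a}\Big\rfloor,\qquad l_n=n-k_n.
$$
Both tend to infinity because $a<0<b$. Also $k_na+l_nb\in[0,b-a)$, so along a subsequence $k_na+l_nb\to\rho$. By Lemma 3, choose $w\in\mathcal F^u(p)\cap\mathcal F^s(q)$ with
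$$
\rho+\sigma(p,w)+\tau(w)\in B-A,\tag{6}
$$
where $B-A$ is the open interval of differences.

The leaves $\mathcal F^u(p)$ and $\mathcal F^s(q)$ cross transversally in $N$ at $w$. Since $f^{k_n}x\to p$ and $f^{-l_n}y\to q$, there are $R>0$ and, for large $n$, points
$$
w_n\in\mathcal F^u_R(f^{k_n}x)\cap\mathcal F^s_R(f^{-l_n}y),\qquad w_n\to w.
$$
By Lemma 4, for large $n$,
$$
\begin{aligned}
\langle w_n,s\rangle&\in F^{k_n}U &&\text{for all } s\in k_na+\sigma(p,w)+A,\\
\langle w_n,s\rangle&\in F^{-l_n}V &&\text{for all } s\in -l_nb-\tau(w)+B .
\end{aligned}
$$
By (6), these two intervals intersect for large $n$. Since $k_n+l_n=n$, we get $F^nU\cap V\ne\varnothing$, a contradiction. ∎

## 4. The converse, and the proof of Theorem 1

For $|\varepsilon|<1$ put
$$
\Psi_\varepsilon(x,s)=(x,\;s+\varepsilon s(1-s)),\qquad G_\varepsilon=\Psi_\varepsilon\circ F.
$$
Then $G_\varepsilon=F$ on $\partial M$. If $F$ is $C^k$, then $G_\varepsilon\to F$ in $\mathrm{Diff}^k_\partial(M)$ as $\varepsilon\to0$. Consider the following property of a map:

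$(*)$ *For $i=0,1$, the points whose $\omega$-limit set contains $M_i$ are dense in $M$.*

By Baire's theorem, every transitive map satisfies $(*)$.

**Proposition 6.** *Let $F\in\mathrm{PHI}^2(M)$. If $G_\varepsilon$ satisfies $(*)$ for all $\varepsilon$ in a neighbourhood of $0$, then $F$ is boundary interconnected.*

*Proof.* We first show that periodic orbits in $M_0$ have centre exponents of both signs. On $M_0$, the function $\Phi$ associated with $G_\varepsilon$ equals $\Phi+\log(1+\varepsilon)$.

Suppose all these exponents are $\le0$. By (F2), for each $\eta>0$ there is $m$ such that
$$
\sum_{j<n}\Phi(f^jx)\le n\eta\,\mathrm{Lip}(\Phi)+m\|\Phi\|_\infty\qquad(x\in N,\ n\ge1).
$$
Given a small $\varepsilon<0$, take $\eta$ small and then $n$ large, so that
$$
\sum_{j<n}\Phi\circ f^j+n\log(1+\varepsilon)<-1\quad\text{on }M_0.
$$
By continuity and (1), $h\circ G_\varepsilon^n\le h/e$ on a collar of $M_0$. Every $G_\varepsilon$-orbit starting in this collar converges to $M_0$, which contradicts $(*)$ for $i=1$.

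Suppose instead that all the exponents are $\ge0$. For small $\varepsilon>0$, the same argument gives $h\circ G_\varepsilon^n\ge eh$ on a collar of $M_0$. Off the collar, $h\circ G_\varepsilon^n$ is bounded below by some $\delta>0$. By induction, $h(G_\varepsilon^{nj}z)\ge\min(h(z),\delta)$ for all $j\geq 0$. So no forward orbit outside $M_0$ accumulates on $M_0$, which contradicts $(*)$ for $i=0$.

The same reasoning applies to $M_1$. We obtain periodic points $p_i,q_i$ with the required signs.

By $(*)$ for $F=G_0$, there is $z$ arbitrarily close to $p_1$ with $p_0\in\omega(z)$. By (F3), $\mathcal F^s(z)$ meets $W^u(p_1)$ at a point $z'$, and $\omega(z')=\omega(z)$. Choose $n$ with $F^nz'$ close to $p_0$. By (F3) again, the leaf $\mathcal F^u(F^nz')\subset W^u(F^np_1)$ meets $W^s(p_0)$. Replacing $p_1$ by $F^np_1$ gives the first connection. Exchanging the two boundary components gives the second. ∎

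*Proof of Theorem 1.* Clearly (c)⇒(b), and Proposition 6 gives (b)⇒(a).

Assume (a). The four periodic points are hyperbolic, so they persist in the boundary under $C^1$-small perturbations, with the same signs of $\lambda^c$. The two connections lie in the interior of $M$. They are transverse, because the manifolds involved are tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$. By (F3), every map in a $C^1$ neighbourhood of $F$ therefore belongs to $\mathrm{PHI}^1(M)$ and is boundary interconnected. Proposition 5 gives (c). ∎

## 5. Intermingled basins

Let $\mu_i$ be the SRB measure of $F|M_i$, which has support $M_i$, and let $B_i\subset M$ be its basin. Let $\mathrm{PHI}^k_-(M)$ be the set of $F\in\mathrm{PHI}^k(M)$ for which both $\mu_i$ have negative centre exponent. The basins are *intermingled* if each has positive volume in every nonempty open set and their union has full volume.

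**Theorem 7** ([LSX, Theorem B]). *For $F\in\mathrm{PHI}^k_-(M)$, $k\ge2$, conditions (a)–(c) hold if and only if all maps in a neighbourhood of $F$ in $\mathrm{PHI}^k_-(M)$ have intermingled basins.*

We follow the usual method for mostly contracting systems [BV]. Write $m^u$ for volume along $\mathcal F^u$. We use two more classical facts [BP, BV].

**(F4)** A Borel set has zero volume if and only if it is $m^u$-null in the leaf of almost every point. The maps $F^{-n}$ have uniformly bounded volume distortion on strong unstable balls of a given radius.

**(F5)** For $F\in\mathrm{PHI}^2_-(M)$ there are a strong unstable disc $D\subset M_i$ and $c>0$ such that $m^u(D'\cap B_i)\ge c$ for every strong unstable disc $D'$ that is $C^1$-close to $D$.

Fact (F5) follows from Pesin's absolute continuity theorem. The measure $\mu_i$ is ergodic and has absolutely continuous conditionals on $\mathcal F^u$. So some $D$ contains a subset of $B_i$ of positive $m^u$-measure lying in one Pesin block. The local stable manifolds of these points lie in $B_i$, have uniform size and are transverse to $\mathcal F^u$. Their holonomy has Jacobian bounded away from zero.

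*Proof of Theorem 7.* Intermingled basins imply $(*)$, and $G_\varepsilon\in\mathrm{PHI}^k_-(M)$ for small $\varepsilon$. So Proposition 6 gives one direction. Since (a) is an open condition, it remains to show that (a) implies that $F$ has intermingled basins.

Let $Z_i$ be the set of $z$ such that, for some $R$, the function $y\mapsto m^u(\mathcal F^u_R(y)\cap B_i)$ is bounded away from zero on a neighbourhood of $z$. This set is open, invariant, and a union of strong unstable leaves. It meets $M_i$ by (F5), so it contains $M_i$ by (F1).

*Positive volume.* Choose $R$ and a nonempty open set $O$ on which the function above is positive. Given a nonempty open set $U$, take a nonempty open $U'$ with $\overline{U'}\subset U$. For large $n$, the open set $U'\cap F^{-n}O$ is nonempty by mixing, and each of its points $z$ satisfies $F^{-n}\mathcal F^u_R(F^nz)\subset U$. So $\mathcal F^u(z)$ meets $B_i\cap U$ in positive $m^u$-measure. By (F4), $B_i\cap U$ has positive volume.

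*The sets $Z_i$ cover $M$.* The set $\Lambda=M\setminus(Z_0\cup Z_1)$ is compact, invariant, disjoint from $\partial M$, and a union of strong unstable leaves. Suppose it is nonempty. By dynamical coherence, $\pi$ maps a small strong unstable disc onto an open piece of an unstable leaf of $f$. The forward iterates of this piece have dense union, so $\pi\Lambda=N$. Now $W^s(p_0)$ is downward closed and disjoint from $\Lambda$, so it lies below $\Lambda$ in every centre leaf. It therefore avoids a neighbourhood of $M_1$, contradicting Lemma 2.

*Full volume.* Put $E=M\setminus(B_0\cup B_1)$. By the previous step and compactness, there are $R,c>0$ with $m^u(\mathcal F^u_R(z)\setminus E)\ge c$ for every $z\in M$.

Let $Q\subset E$ be a compact subset of a strong unstable leaf, and let $O$ be an open neighbourhood of $Q$ in that leaf. Take a maximal leafwise $2R$-separated set $\{y_j\}\subset F^nQ$. The balls $\mathcal F^u_R(y_j)$ are disjoint, and the balls $\mathcal F^u_{2R}(y_j)$ cover $F^nQ$. For large $n$, their preimages under $F^n$ lie in $O$. By bounded distortion and invariance of $E$,
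$$
m^u(Q)\le\sum_j m^u\big(F^{-n}\mathcal F^u_{2R}(y_j)\big)
\le C\sum_j m^u\big(F^{-n}\mathcal F^u_{R}(y_j)\setminus E\big)
\le C\,m^u(O\setminus Q),
$$
with $C$ independent of $n$ and $O$. Shrinking $O$ to $Q$ gives $m^u(Q)=0$. Thus $E$ is null in every leaf, and it has zero volume by (F4). ∎
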